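\documentclass[10pt,twoside,english]{article}
\usepackage{amssymb,amsmath,babel,geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\CVD}{\hfill$\square$\par\medskip}

\title{Theta cocycles and integral quasi-modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{small}
\noindent\textbf{Abstract.} We compute a minimal set of generators for the graded algebra of
quasi-modular forms with integer Fourier coefficients, and we describe the relations between them.
This solves a problem of Bosser and Pellarin: one generator is needed in each even weight of the
form $2p^i$ or $(p+1)p^i$ with $p$ prime, and none in the other weights.
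\end{small}

\medskip

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The modular forms for $\mathbf{SL}_2(\ZZ)$ with integer Fourier coefficients generate a
$\ZZ$-algebra with a familiar presentation: three generators $E_4,E_6,\Delta$ and one relation,
$1728\Delta=E_4^3-E_6^2$. This paper describes what becomes of that presentation when the
Eisenstein series $E_2$ is also allowed.

A {\em quasi-modular form} of weight $w$, in the sense of Kaneko and Zagier \cite{KZ}, is an
isobaric polynomial of weight $w$ in the algebraically independent series
$$E_2=1-24\sum_{n\geq1}\sigma_1(n)q^n,\quad E_4=1+240\sum_{n\geq1}\sigma_3(n)q^n,\quad
E_6=1-504\sum_{n\geq1}\sigma_5(n)q^n.$$
Its {\em depth} is its degree in $E_2$, and we call it {\em integral} if it lies in $\ZZ[[q]]$.
The integral forms of weight $w$ make up a free $\ZZ$-module $R_w$, whose rank $d(w)$ is given by
$$h(s):=\sum_{w\geq0}d(w)s^w=\frac{1}{(1-s^2)(1-s^4)(1-s^6)}.$$
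We set $R=\bigoplus_wR_w$ (\footnote{This is the algebra $\widetilde{M}_\ZZ$ of \cite{BP}. As for
$\ZZ[E_4,E_6,\Delta]$, integrality is required in each weight separately. Integral sums of forms of
different weights, such as $(E_4-1)/240$, make up a larger ring, which is not graded and is not
treated here; see Katz \cite{Ka} for the modular case, and the conjecture of Bachmann and Yu
\cite{BY}.}). Bosser and Pellarin open their paper \cite{BP} with the following.

\medskip

\noindent{\bf Problem} (\cite[Problem 1]{BP}){\bf .} {\em Find a minimal set of generators of the
$\ZZ$-algebra $R$.}

\medskip

They expected that no finite set would do, and they tentatively proposed to look for generators
among the {\em extremal} forms of Kaneko and Koike \cite{KK}. These are the forms that vanish to the
highest order at $q=0$ for a given weight and a given bound on the depth, normalised to have leading
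coefficient $1$. The main theorem of \cite{BP} concerns the Drinfeld analogue, for which it produces
a double sequence of integral forms. In the classical setting, extremal forms of depth at most $4$
have since been studied by Pellarin \cite{Pe} and Grabner \cite{Gr}. Kaminaka and Kato \cite{KaKa}
proved that only finitely many of those of depth $1$ to $4$ are integral, and Nakaya \cite{Na}
completed their list. We know of no solution of the Problem in the literature.

Our generators come from another source. The first three are well-known forms:
\begin{gather*}
\gamma_2=E_2,\qquad \gamma_4=\frac{E_4-E_2^2}{288}=\sum_{n\geq1}n\sigma_1(n)q^n,\\
\gamma_6=\frac{5E_2^3-3E_2E_4-2E_6}{51840}=\sum_{n\geq1}\frac{n\sigma_3(n)-n^2\sigma_1(n)}{6}\,q^n
=q^2+8q^3+\cdots.
\end{gather*}
The others are built from a double sequence $(c_{m,n})$. Let $a_1$ be the square root of $E_2$ in
$1+12q\ZZ[[q]]$, and consider the following series in $z$, where a dash denotes $d/dz$:
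$$\vartheta=(e^{z/2}-e^{-z/2})\prod_{n\geq1}\frac{(1-q^ne^z)(1-q^ne^{-z})}{(1-q^n)^2},\qquad
X=-(\log\vartheta)'',\qquad t=\frac{2X}{a_1X-X'}=z+\cdots.$$
Put $S=\vartheta/t$. We define the {\em theta cocycle} $G$ and its coefficients by
\begin{equation}\label{defG}
G(x,y)=\frac{S(z_1+z_2)}{S(z_1)S(z_2)}=1+\sum_{m,n\geq1}c_{m,n}x^my^n,\qquad x=t(z_1),\ y=t(z_2).
\end{equation}
We will see that $c_{m,n}\in R_{m+n}$ when $m+n$ is even. For instance, $c_{1,1}=0$,
$c_{1,3}=-10\gamma_4$ and $c_{2,2}=-15\gamma_4$.

For an even integer $w\geq8$, let $N_w$ be the product of the primes $p$ such that
$$w=2p^i\quad\text{or}\quad w=(p+1)p^i$$
for some integer $i=i(p)\geq0$, which is then unique. We put
$$\gamma_w=\sum_{p\mid N_w}\frac{N_w}{p}\,c_{p^{i(p)},\,w-p^{i(p)}}.$$
Here are the first values of $N_w$:
$$\begin{array}{c|cccccccccccc}
w&8&10&12&14&16&18&20&22&24&26&28&30\\ \hline
N_w&14&5&66&91&2&51&19&11&46&13&1&145
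\end{array}$$
Let $\mathcal{W}$ consist of $2,4,6$ and the even $w\geq8$ with $N_w>1$. Finally, let
$D_w=\sum_{0<v<w}R_vR_{w-v}$ be the group of {\em decomposable} forms of weight $w$.

We prove:

\begin{Theorem}\label{main} The algebra $R$ has the following structure.
\begin{enumerate}
\item It is generated over $\ZZ$ by the forms $\gamma_w\in R_w$, $w\in\mathcal{W}$.
\item For even $w\geq2$, the group $R_w/D_w$ is generated by the class of $\gamma_w$. It is infinite
if $w\leq6$, and of order $N_w$ if $w\geq8$.
\item For each $w\in\mathcal{W}$ with $w\geq8$, choose an expression $N_w\gamma_w=P_w$, where $P_w$
is an isobaric polynomial with integer coefficients in the $\gamma_v$, $v\in\mathcal{W}$, $v<w$.
These identities generate the ideal of all relations between the generators.
\end{enumerate}
\end{Theorem}

By the second property, every set of quasi-modular forms that generates $R$ contains a form of each
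weight in $\mathcal{W}$. Our set is therefore minimal, and $R$ is not finitely generated, even after
localisation at a single prime. We will also see that the integral extremal forms do not generate
$R$.

The theorem measures exactly how many congruences there are between quasi-modular forms of a given
weight.

\begin{Corollary}\label{index}
The monomials of weight $w$ in $\gamma_2,\gamma_4,\gamma_6$ span a subgroup of $R_w$ of index
$$\prod_{v\in\mathcal{W},\ v\geq8}N_v^{\,d(w-v)+d(w-2v)+d(w-3v)+\cdots},$$
where $d(n)=0$ for $n<0$.
\end{Corollary}

The proof of Theorem \ref{main} also gives an explicit basis of $R_w\otimes\ZZ_{(p)}$ for every $w$
and every prime $p$ (Proposition \ref{basis}). From this basis we deduce that, modulo $p$, the weight
of a modular form can be lowered to about its square root if quasi-modular forms are allowed.

\begin{Corollary}\label{sqrt}
Let $p$ be a prime. Every integral modular form of weight $w$ is congruent modulo $p$ to an integral
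quasi-modular form of weight at most $(p+3)\sqrt{w}+2p$.
\end{Corollary}

The proof runs as follows. Modulo $p$, the cocycle $G$ satisfies a functional equation involving
Frobenius, which shows that $c_{pm,n}$ and $c_{m,n}^p$ have the same leading term at the
supersingular points, once the Weierstrass coordinates are suitably chosen. Since $G$ is symmetric,
this determines the leading term of $c_{p^i,p^j}$. It follows that certain monomials in these forms
are linearly independent modulo $p$, and there are exactly $d(w)$ of them in weight $w$.

\medskip

\noindent\emph{Remark.} The tools of Section \ref{cocycle} are classical in substance. The series
$\vartheta$ is the sigma function of Mazur and Tate \cite{MT} for the Tate curve (see also
\cite{BG}), and Lemma \ref{cube} is a form of the theorem of the cube, as in \cite{Br,AHS}.
Extracting leading terms from a Frobenius equation is also the method of \cite[Section 3.2]{BP}.
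The even and odd digits of an integer in base $p$ play separate roles in our bases; for $p=2$, a
splitting of this kind occurs in the work of Nicolas and Serre \cite{NS} on Hecke operators.

\section{The theta cocycle}\label{cocycle}

Let $\sigma$ and $\wp$ be the Weierstrass functions of the lattice $2\pi i(\ZZ+\tau\ZZ)$, where
$q=e^{2\pi i\tau}$. We have the classical identities
$$\vartheta(z)=\sigma(z)e^{E_2z^2/24},\qquad \wp'^2=4\wp^3-\frac{E_4}{12}\wp+\frac{E_6}{216}.$$
Hence $X=\wp-E_2/12$. With $Y=(X'-a_1X)/2$, we obtain $t=-X/Y$ and
\begin{equation}\label{curve}
Y^2+a_1XY=X^3+a_4X+a_6,
\end{equation}
where, by Ramanujan's differential equations,
$$a_4=\frac{E_2^2-E_4}{48}=-6\gamma_4,\qquad
a_6=\frac{E_2^3-3E_2E_4+2E_6}{1728}=-\sum_{n\geq1}n^2\sigma_1(n)q^n.$$
We give $a_i$ the weight $i$.

Given a family of weighted elements, we say that a power series is {\em of type $j$} in them if the
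coefficient of each monomial of total degree $n$ is an isobaric polynomial of weight $n-j$ in these
elements, with integer coefficients. We recall the following facts on the formal group of a
Weierstrass equation \cite[Chapter IV]{Si}. As series in $t$, the functions $t^2X$, $-t^3Y$ and
$\omega=dz/dt$ are of type $0$ in the $a_i$, with constant term $1$. The group law
$F(x,y)=x+y-a_1xy+\cdots$ and the series $[n](y)$, characterised by
$$t(z_1+z_2)=F(t(z_1),t(z_2)),\qquad t(nz)=[n](t(z)),$$
are of type $1$. From now on we write $u=e^z$ and $T=u-1$, and we put $c_{0,0}=1$ and
$c_{m,0}=c_{0,m}=0$ for $m>0$.

\begin{Lemma}\label{integral}
We have $t\in T+T^2\ZZ[[q,T]]$. The coefficient $c_{m,n}$ belongs to $R_{m+n}$ if $m+n$ is even, and
to $a_1R_{m+n-1}$ if $m+n$ is odd. Moreover, $c_{1,1}=0$.
\end{Lemma}

\noindent\emph{Proof.} The product defining $\vartheta$ gives
\begin{align*}
X&=\frac{u}{T^2}+\sum_{n,d\geq1}d(u^d+u^{-d})q^{nd},\\
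Y&=-\frac{u^2}{T^3}+\sum_{n,d\geq1}\left(\binom d2u^d-\binom{d+1}2u^{-d}\right)q^{nd}+\frac{1-a_1}{2}X.
\end{align*}
Thus $T^2X$, $-T^3Y$ and $u^{1/2}\vartheta/T$ lie in the group $1+T\ZZ[[q,T]]$, and so do $t/T$ and
$u^{1/2}S$. The quotient (\ref{defG}) is unchanged when $S$ is multiplied by $u^{1/2}$. It therefore
lies in $\ZZ[[q,e^{z_1}-1,e^{z_2}-1]]=\ZZ[[q,x,y]]$.

The coefficients of $z^{n+1}$ in $\vartheta$ and in $t$ are isobaric of weight $n$ in
$\QQ[a_1,E_4,E_6]$. Hence $c_{m,n}$ is isobaric of weight $m+n$ in this ring. The second assertion
follows, because $a_1^2=E_2$ and $a_1$ is a unit of $\ZZ[[q]]$. At $q=0$ we have $t=T/u$ and
$S=u^{1/2}$, so that $G=1$. Thus $c_{1,1}$ is a multiple of $E_2$ without constant term.\CVD

We shall need other Weierstrass equations for the same curve. Let $s_1,s_2,s_3$ be indeterminates of
weights $1,2,3$, and let $\mathcal{O}=\ZZ[[q]][s_1,s_2,s_3]$. The substitution
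$$X=X^*+s_2,\qquad Y=Y^*+s_1X^*+s_3$$
turns (\ref{curve}) into $Y^{*2}+a_1^*X^*Y^*+a_3^*Y^*=X^{*3}+a_2^*X^{*2}+a_4^*X^*+a_6^*$, with
\begin{equation}\label{astar}
\begin{gathered}
a_1^*=a_1+2s_1,\qquad a_2^*=3s_2-a_1s_1-s_1^2,\qquad a_3^*=a_1s_2+2s_3,\\
a_4^*=a_4-a_1(s_3+s_1s_2)+3s_2^2-2s_1s_3,\qquad a_6^*=a_6+a_4s_2+s_2^3-s_3^2-a_1s_2s_3.
\end{gathered}
\end{equation}
We put $t^*=-X^*/Y^*$ and we define $\omega^*,F^*,[n]^*,G^*,c^*_{m,n}$ as before, with $t^*$ in place
of $t$ and with the same $\vartheta$. The facts recalled above hold for the starred series, relative
to the $a_i^*$.

\begin{Lemma}\label{change}
We have $t^*=\phi(T)$ with $\phi\in T+T^2\mathcal{O}[[T]]$, and $G^*\in\mathcal{O}[[x,y]]$.
Moreover,
\begin{equation}\label{compare}
c_{m,n}=c^*_{m,n}+\sum_{\substack{m'\leq m,\ n'\leq n\\ (m',n')\neq(m,n)}}Q^{m,n}_{m',n'}\,c^*_{m',n'},
\end{equation}
where $Q^{m,n}_{m',n'}$ is an isobaric polynomial of weight $m+n-m'-n'$ in the $a_i$ and the $s_i$,
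with integer coefficients. Finally, $c^*_{1,1}=2s_2-a_1s_1-s_1^2$.
\end{Lemma}

\noindent\emph{Proof.} The series
$$r(t):=\frac{t}{t^*}=\frac{1-s_1(X-s_2)/Y-s_3/Y}{1-s_2/X}=1+s_1t+s_2t^2+\cdots$$
is of type $0$ in the $a_i$ and the $s_i$. Since $\vartheta/t^*=S\,r(t)$, we have
$$G(x,y)=G^*\!\left(\frac{x}{r(x)},\frac{y}{r(y)}\right)\frac{r(x)r(y)}{r(F(x,y))}.$$
All the assertions follow from these two formulas and Lemma \ref{integral}, the last one by comparing
the coefficients of $xy$.\CVD

\begin{Lemma}\label{cube}
For every integer $n\geq1$ we have
$$G^*(x,[n]^*(y))=G^*(x,y)^n\,\psi_n(x,y),$$
where $\psi_n\in1+xy\,\mathcal{O}[[x,y]]$ is of type $0$ in the $a_i^*$.
\end{Lemma}

\noindent\emph{Proof.} We omit the stars. Consider the power series
$$C(x_1,x_2,x_3)=\frac{G(x_1,F(x_2,x_3))}{G(x_1,x_2)G(x_1,x_3)}.$$
The required identity holds with $\psi_n=\prod_{j=1}^{n-1}C(x,y,[j](y))$, and it implies
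$\psi_n(x,0)=\psi_n(0,y)=1$. It is thus enough to show that $C$ is of type $0$.

We use the addition formulas \cite[Chapter XX]{WW}
\begin{gather*}
\wp(z_2)-\wp(z_1)=\frac{\sigma(z_1+z_2)\sigma(z_1-z_2)}{\sigma(z_1)^2\sigma(z_2)^2},\\
\det\bigl(1,\wp(z_i),\wp'(z_i)\bigr)_{1\leq i\leq3}
=\pm2\,\frac{\sigma(z_1+z_2+z_3)\prod_{i<j}\sigma(z_i-z_j)}{\prod_i\sigma(z_i)^3}.
\end{gather*}
Put $x_i=t(z_i)$, $X_i=X(z_i)$, $Y_i=Y(z_i)$. The factors $e^{E_2z^2/24}$ cancel in the following
quotient, so that
$$\frac{\vartheta(z_1+z_2+z_3)\prod_i\vartheta(z_i)}{\prod_{i<j}\vartheta(z_i+z_j)}
=\pm\frac{\det(1,X_i,Y_i)}{\prod_{i<j}(X_i-X_j)}.$$
Consequently $C\cdot L_1=\pm L_2$, where
$$L_1=F(x_1,F(x_2,x_3))\prod_{i<j}x_i^2x_j^2(X_i-X_j),\qquad
L_2=\det(x_i^3,\,x_i^3X_i,\,x_i^3Y_i)\prod_{i<j}F(x_i,x_j).$$
Both are power series of type $7$. Order the monomials by total degree, then lexicographically. The
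lowest homogeneous part of $L_1$ is $(x_1+x_2+x_3)\prod_{i<j}(x_j^2-x_i^2)$, so the smallest monomial
$\mu$ of $L_1$ has coefficient $\pm1$. Comparing the coefficients of $\mu\mu'$ in $CL_1=\pm L_2$, we
find by induction on the monomial $\mu'$ that its coefficient in $C$ has the required form.\CVD

\section{Properties of the coefficients $c_{m,n}$ modulo $p$}

We fix a prime $p$. For $k\geq0$ we put
$$w_k=p^{\lfloor k/2\rfloor}+p^{\lceil k/2\rceil}.$$
This is the sequence $2,\ p+1,\ 2p,\ (p+1)p,\ 2p^2,\ldots$, and it satisfies
\begin{equation}\label{wk}
w_k<w_{k+1}<w_{k+2}=pw_k.
\end{equation}
Let $k_0=0$ if $p\geq5$, $k_0=1$ if $p=3$ and $k_0=2$ if $p=2$. For $k\geq k_0$ the integer $w_k$ is
even, and we define $\eta_k\in R_{w_k}\otimes\ZZ_{(p)}$ by
$$\eta_0=\frac{E_2}{12},\qquad \eta_k=c_{p^{\lfloor k/2\rfloor},\,p^{\lceil k/2\rceil}}\quad(k\geq1).$$
A $p$-integral series and its image in $\FF_p[[q]]$ will be denoted by the same letter.

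Let $\Omega$ be an algebraic closure of $\FF_p((q))$. We introduce a subring $\mathcal{F}$ of
$\Omega$, a function $\deg$ on $\mathcal{F}$, an element $\beta\in\mathcal{F}$ and a finite set
$\mathcal{E}$ of monomials in $E_4,E_6$. The function $\deg$ should be thought of as the order of the
pole at the supersingular points.

\medskip

\noindent\emph{The case $p\geq5$.} Write $E_{p-1}=A(E_4,E_6)$ and $E_{p+1}=B(E_4,E_6)$ for the
normalised Eisenstein series, with $A,B\in\ZZ_{(p)}[U_4,U_6]$ isobaric. We need the following results
of Swinnerton-Dyer \cite[Theorem 2]{SD}: modulo $p$ one has $E_{p-1}=1$ and $E_{p+1}=E_2$, the
polynomials $A$ and $B$ are coprime, and the kernel of the map
$\FF_p[U_4,U_6]\rightarrow\FF_p[[q]]$, $U_i\mapsto E_i$, is generated by $A-1$.

Let $\mathcal{F}$ be the image of this map. For $f\in\mathcal{F}$, let $\deg f$ be the least $n$ such
that $f$ is a linear combination of monomials of weights $\leq n$ in $E_4,E_6$. We put
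$\beta=E_2/12=B(E_4,E_6)/12$. As $A,B$ are coprime, $\FF_p[U_4,U_6]$ is a free module of finite rank
over $\FF_p[A,B]$, and we take for $\mathcal{E}$ a basis made of monomials. Writing $\wt$ for the
weight, we have
\begin{equation}\label{countE}
\sum_{e\in\mathcal{E}}s^{\wt e}=\frac{(1-s^{p-1})(1-s^{p+1})}{(1-s^4)(1-s^6)}.
\end{equation}

\noindent\emph{The cases $p=2,3$.} We take $\mathcal{E}=\{1\}$ and $\mathcal{F}=\FF_p[\xi]$, where
$\xi\in\Omega$, $\beta$ and $\deg$ are given by
$$\begin{array}{llll}
p=3:&\xi^3+\xi^2=-a_6,&\beta=1-\xi,&\deg=4\deg_\xi,\\[3pt]
p=2:&(\xi^2+\xi)^4+(\xi^2+\xi)^3=a_6,\quad&\beta=\xi^2+\xi,\quad&\deg=\frac32\deg_\xi.
\end{array}$$
This makes sense because $a_6=-q+\cdots$, and hence $\xi$, is transcendental over $\FF_p$.

\medskip

In all cases $\deg(f+g)\leq\max(\deg f,\deg g)$ and $\deg fg\leq\deg f+\deg g$, with
$\deg0=-\infty$. An upper bound for $\deg f$ will always include the assertion that
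$f\in\mathcal{F}$. For $\lambda_{e,\nu}\in\FF_p$, almost all zero, we have
\begin{equation}\label{orth}
\deg\sum_{e\in\mathcal{E},\ \nu\geq0}\lambda_{e,\nu}\,e\beta^\nu
=\max\{\wt e+(p+1)\nu\ ;\ \lambda_{e,\nu}\neq0\}.
\end{equation}
This is clear if $p\leq3$. If $p\geq5$ and the degree were smaller, the component of highest weight
of $\sum\lambda_{e,\nu}e(B/12)^\nu$ would be that of a multiple of $A-1$. It would then be divisible
by $A$, contrary to the choice of $\mathcal{E}$.

Theorem \ref{main} will be deduced from the next result.

\begin{Theorem}\label{leading}
For all $k\geq k_0$ we have $\deg(\eta_k-\beta^{p^k})<(p+1)p^k$.
\end{Theorem}

In Section \ref{model} we specialise the $s_i$ so that the $a_i^*$ have small degrees. In Section
\ref{degrees} we estimate the coefficients of $G^*$, and in Section \ref{end} we return to $G$.

\subsection{Choice of a Weierstrass equation}\label{model}

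Any choice of $s_1,s_2,s_3\in\Omega$ extends reduction modulo $p$ to a homomorphism
$\mathcal{O}\rightarrow\Omega$. We put $\rho=\max(2,(p+1)/2)$, so that $\rho<p+1$.

\begin{Lemma}\label{choice}
We can choose $s_1,s_2,s_3\in\Omega$ with the following properties.
\begin{enumerate}
\item We have $\deg a_i^*\leq i$ for all $i$, and $c^*_{1,1}=\beta$.
\item If $m+n$ is even and $c^*_{m',n'}\neq0$, then $\deg Q^{m,n}_{m',n'}\leq\rho(m+n-m'-n')$.
\end{enumerate}
\end{Lemma}

\noindent\emph{Proof.} For $p\geq5$, take $(s_1,s_2,s_3)=(-a_1/2,\,-E_2/12,\,a_1E_2/24)$. These values
make sense in characteristic zero, where they give $X^*=\wp$ and $Y^*=\wp'/2$. The only non-zero
$a_i^*$ are $a_4^*=-E_4/48$ and $a_6^*=E_6/864$, and Lemma \ref{change} gives $c^*_{1,1}=E_2/12$. As
$t^*$ and $\vartheta$ are odd functions of $z$, we have $c^*_{m',n'}=0$ for $m'+n'$ odd. The
polynomials $Q^{m,n}_{m',n'}$ to be considered have therefore even weight in $a_1,E_4,E_6$, so they
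are polynomials in $E_2,E_4,E_6$. The second property follows from $\deg E_2\leq p+1$.

For $p\leq3$ we have $a_1=1$, $a_4=0$ and $\deg a_6=12$. We make the choices below, and we compute the
$a_i^*$ with (\ref{astar}):
$$\begin{array}{c|c|c}
p&(s_1,s_2,s_3)&(a_1^*,a_2^*,a_3^*,a_4^*,a_6^*)\\ \hline
3&(1,\ \xi,\ \xi)&(0,1,0,-\xi,0)\\
2&(\xi,\ \beta,\ \beta^2+\beta\xi)&(1,0,\beta,0,0)
\end{array}$$
The first property follows from this table and Lemma \ref{change}. The second holds because
$\deg a_i\leq2i$ and $\deg s_i\leq2i$ for all $i$.\CVD

\subsection{The degrees of the coefficients of $G^*$}\label{degrees}

We keep the choice of Lemma \ref{choice}, so that the starred series now have coefficients in
$\Omega$. An exponent $(p)$ on a series means that its coefficients are raised to the $p$-th power.

\begin{Lemma}\label{V}
We have $[p]^*(y)=V(y^p)$, where $V(y)=\sum_{n\geq1}v_ny^n$ satisfies $v_1=1$ and
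$$\deg v_n\leq(p+1)(n-1)\qquad(n\geq1).$$
\end{Lemma}

\noindent\emph{Proof.} Modulo $p$ we have $[p]^*(\phi(T))=\phi((1+T)^p-1)=\phi(T^p)$ and
$\phi(T)^p=\phi^{(p)}(T^p)$. Hence $[p]^*(y)=V(y^p)$, where $V=y+\cdots$ is defined by
$\phi=V\circ\phi^{(p)}$. Since $[p]^*$ is of type $1$, we get $\deg v_n\leq pn-1$. This is enough when
$n\geq p$.

For the remaining $n$, we start from $\omega^*(\phi(T))\,d\phi=dT/(1+T)$. The right-hand side has
coefficients in $\FF_p$, so it is also equal to $\omega^{*(p)}(\phi^{(p)}(T))\,d\phi^{(p)}$. By the
chain rule,
$$\omega^*(V(y))\,\frac{dV}{dy}=\omega^{*(p)}(y).$$
Write $\omega^*=\sum_j\omega_jy^j$, with $\omega_0=1$ and $\deg\omega_j\leq j$. The coefficient of
$y^{n-1}$ gives
$$nv_n=\omega_{n-1}^p-\sum_{j\geq1}\omega_j\sum_{n_0+\cdots+n_j=n}n_0\,v_{n_0}\cdots v_{n_j}.$$
As $j+p(n-j-1)\leq p(n-1)$, induction shows that $\deg v_n\leq p(n-1)$ for $n<p$.\CVD

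\begin{Proposition}\label{frobenius}
For all $m,n\geq1$ we have $\deg c^*_{m,n}\leq(p+1)mn$. If $p$ divides $m$, then
$$\deg\bigl(c^*_{m,n}-(c^*_{m/p,n})^p\bigr)<(p+1)mn.$$
\end{Proposition}

\noindent\emph{Proof.} By Lemmas \ref{cube} and \ref{V},
$$G^*(x,V(y^p))=G^{*(p)}(x^p,y^p)\,\psi_p(x,y).$$
It follows that $\psi_p(x,y)=\Psi(x,y^p)$ for a series
$\Psi=\sum\Psi_{m,n}x^my^n\in1+xy\,\Omega[[x,y]]$. Since $\psi_p$ is of type $0$, we have
$\deg\Psi_{m,n}\leq m+pn$. Let $W$ be the compositional inverse of $V$. Then
\begin{equation}\label{functional}
G^*(x,y)=G^{*(p)}(x^p,W(y))\,\Psi(x,W(y)).
\end{equation}
The coefficient $W_{j,l}$ of $y^{j+l}$ in $W(y)^j$ is an isobaric polynomial of weight $l$ in
$v_2,v_3,\ldots$, when $v_n$ is given the weight $n-1$. Hence $\deg W_{j,l}\leq(p+1)l$, and
$W_{j,0}=1$. Equation (\ref{functional}) reads
\begin{equation}\label{recursion}
c^*_{m,n}=\sum_{\substack{pm_1+m_2=m\\ n_1+n_2+n_3=n}}(c^*_{m_1,n_1})^p\,\Psi_{m_2,n_2}\,W_{n_1+n_2,\,n_3}.
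\end{equation}

We argue by induction on $m$. In a non-zero term of (\ref{recursion}) we have $m_1<m$, and each of the
pairs $(m_1,n_1)$, $(m_2,n_2)$ either is $(0,0)$ or has two positive entries. The degrees of the three
factors are then bounded, respectively, by
$$p(p+1)m_1n_1\leq(p+1)mn_1,\qquad m_2+pn_2\leq(p+1)mn_2,\qquad(p+1)n_3\leq(p+1)mn_3.$$
Adding these inequalities proves the first assertion. If $m\geq2$, the second inequality is strict
unless $n_2=0$, and the third is strict unless $n_3=0$. When $p$ divides $m$, the only term with
$n_2=n_3=0$ that can be non-zero is $(c^*_{m/p,n})^p$. This proves the second assertion.\CVD

\subsection{Proof of Theorem \ref{leading}}\label{end}

There is nothing to prove if $k=0$. Let $k\geq\max(k_0,1)$, and put $m=p^{\lfloor k/2\rfloor}$,
$n=p^{\lceil k/2\rceil}$, so that $mn=p^k$. The series $G^*$ is symmetric, so Proposition
\ref{frobenius} applies to either index. Starting from $c^*_{1,1}=\beta$ and applying it $k$ times, we
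obtain
$$\deg(c^*_{m,n}-\beta^{mn})<(p+1)mn.$$
It remains to see that each term of the sum in (\ref{compare}) has degree $<(p+1)mn$.

If $m',n'\geq1$, then Lemma \ref{choice} and Proposition \ref{frobenius} bound this degree by
$$(p+1)m'n'+\rho(m+n-m'-n')<(p+1)(m'n'+m+n-m'-n')\leq(p+1)mn,$$
the last step being the inequality $(m'-1)(n'-1)\leq(m-1)(n-1)$. If $m'=n'=0$, the degree is at most
$\rho(m+n)$. For $p\geq3$ we have $\rho=(p+1)/2$ and $m+n<2mn$. For $p=2$ we have $\rho=2$ and
$m,n\geq2$, so that $m+n\leq mn$. In both cases $\rho(m+n)<(p+1)mn$.\CVD

\section{Proof of Theorem \ref{main}}

We keep the notation of the previous section. Let $H=E_{p-1}$ if $p\geq5$ and $H=E_2$ if $p\leq3$, so
that $H\equiv1\pmod p$. For a multiple $\nu\geq0$ of $p^{k_0}$, written in base $p$ as
$\nu=\sum_{k\geq k_0}\nu_kp^k$, we put
$$\eta^{(\nu)}=\prod_{k\geq k_0}\eta_k^{\nu_k}.$$

\begin{Proposition}\label{basis}
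The products $H^ae\,\eta^{(\nu)}$ of weight $w$, with $a\geq0$, $e\in\mathcal{E}$ and
$p^{k_0}\mid\nu$, form a $\ZZ_{(p)}$-basis of $R_w\otimes\ZZ_{(p)}$. The reduction modulo $p$ of a
linear combination of them has degree $\max(\wt e+(p+1)\nu)$, the maximum being taken over the terms
whose coefficient is not divisible by $p$.
\end{Proposition}

\noindent\emph{Proof.} By Theorem \ref{leading}, $\deg(\eta^{(\nu)}-\beta^\nu)<(p+1)\nu$. Since $a$ is
determined by $w,e,\nu$, the assertion on degrees follows from (\ref{orth}). In particular, the
products of weight $w$ are linearly independent modulo $p$, and it suffices to show that there are
$d(w)$ of them.

By (\ref{wk}), the following product telescopes:
$$\sum_\nu s^{\wt\eta^{(\nu)}}=\prod_{k\geq k_0}\frac{1-s^{pw_k}}{1-s^{w_k}}
=\frac{1}{(1-s^{w_{k_0}})(1-s^{w_{k_0+1}})}.$$
If $p\leq3$, then $(w_{k_0},w_{k_0+1})=(4,6)$, and the powers of $H$ contribute a factor $1/(1-s^2)$.
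If $p\geq5$, then $(w_{k_0},w_{k_0+1})=(2,p+1)$, and we must multiply by $1/(1-s^{p-1})$ and by
(\ref{countE}). In both cases the result is $h(s)$.\CVD

\begin{Lemma}\label{indec}
Let $w\geq8$ be even. If $w=w_k$ for some $k$, then $(R_w/D_w)\otimes\ZZ_{(p)}$ has order $p$ and is
generated by the class of $\eta_k$. Otherwise it is zero.
\end{Lemma}

\noindent\emph{Proof.} The forms $H$ and $e$ lie in $\ZZ_{(p)}[E_2,E_4,E_6]$. Hence every basis element
of weight $w$ which is not one of the $\eta_k$ lies in $D_w\otimes\ZZ_{(p)}$. This settles the second
case. Suppose now that $w=w_k$; then $k>k_0$, and the group is generated by the class of $\eta_k$.

We first show that this class is not zero. By (\ref{wk}), the sequence $\kappa_j=(p+1)p^j/w_j$ is
strictly increasing, and $\kappa_0>1$. A basis element of weight $v<w_k$ only involves the $\eta_j$
with $j<k$, so its degree is at most $\kappa_{k-1}v$. Every element of $D_w\otimes\ZZ_{(p)}$ has
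therefore degree at most $\kappa_{k-1}w$, whereas $\deg\eta_k=\kappa_kw$.

Next we show that the class is killed by $p$. Consider the graded ring $R'=R\oplus a_1R$, which
contains the $a_i$ and all the $c_{m,n}$ by Lemma \ref{integral}. If a product of two elements of $R'$
of positive weights has weight $w$, then it lies in $D_w$; indeed, when the two weights are odd it lies
in $E_2R_{w-2}$. Write $\eta_k=c_{m,n}$ with $n\geq2$. Lemma \ref{cube}, with $s_1=s_2=s_3=0$, gives the
identity
$$G(x,[p](y))=G(x,y)^p\,\psi_p(x,y)$$
in $R'[[x,y]]$. Modulo $D_w$, the coefficient of $x^my^n$ on the left is $p^nc_{m,n}$. On the right it
is $pc_{m,n}$, because the corresponding coefficient of $\psi_p$ is a polynomial of weight $w\geq8$ in
$a_1,a_4,a_6$ with integer coefficients. Thus $p(p^{n-1}-1)\eta_k\in D_w$.\CVD

\noindent\emph{Proof of Theorem \ref{main}.} The form $\gamma_6$ is integral, because
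$\sigma_3(n)\equiv\sigma_1(n)\pmod6$ and $6$ divides $n(n-1)\sigma_1(n)$; note that $3$ divides
$\sigma_1(n)$ if $n\equiv2\pmod3$. For $w\leq6$, the monomials of weight $w$ in
$\gamma_2,\gamma_4,\gamma_6$ have leading terms $1,q,\ldots,q^{d(w)-1}$, so they form a basis of $R_w$.
This proves property 2 in these weights.

Let $w\geq8$. Lemma \ref{indec}, applied to all the primes, shows that $R_w/D_w$ is cyclic of order
$N_w$. If $p$ divides $N_w$, the image of $\gamma_w$ in $(R_w/D_w)\otimes\ZZ_{(p)}$ is that of
$(N_w/p)\eta_k$, since the other terms in the definition of $\gamma_w$ are multiples of $p$. This image
is a generator. Property 2 is proved, and property 1 follows by induction on the weight.

\medskip

To prove property 3, we begin with a presentation of $R/pR$. Let $\mathcal{S}$ be the graded polynomial
ring over $\FF_p$ in variables $Z_k$ of weight $w_k$ ($k\geq k_0$), together with $U_4,U_6$ if $p\geq5$,
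or with a variable $A$ of weight $2$ if $p\leq3$. We map it onto $R/pR$ by $Z_k\mapsto\eta_k$,
$U_i\mapsto E_i$, $A\mapsto H$. The products
$$A^aB^be\prod_kZ_k^{n_k}\qquad(e\in\mathcal{E};\ b=0\text{ if }p\leq3)$$
form a basis of $\mathcal{S}$. We call $\wt e+(p+1)(b+\sum_kn_kp^k)$ the {\em height} of such an
element. The product of two basis elements is a combination of basis elements whose heights do not
exceed the sum of the two heights. We say that a basis element is {\em reduced} if $b=0$ and all the
$n_k$ are smaller than $p$. By Proposition \ref{basis}, the reduced elements map to a basis of $R/pR$.

Theorem \ref{leading} gives $\deg(\eta_k^p-\eta_{k+1})<(p+1)p^{k+1}$. By Proposition \ref{basis}, there
is therefore, for each $k\geq k_0$, a relation of weight $w_{k+2}$ of the form
$$Z_k^p=A^jZ_{k+1}+\text{terms of smaller height},\qquad j=\frac{w_{k+2}-w_{k+1}}{\wt H}\in\ZZ_{>0}.$$
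If $p\geq5$ there is also the relation $B=12AZ_0$, of weight $w_1$. Modulo these relations, a basis
element which is not reduced equals a multiple of one with the same height and a larger exponent $a$,
plus terms of smaller height. In a given weight $a$ is bounded, so repeated rewriting ends with a
combination of reduced elements. The listed relations thus generate the kernel of
$\mathcal{S}\rightarrow R/pR$.

For a presentation of $R/pR$ as a quotient of a graded polynomial ring, let $\delta_w$ be the number of
relations of weight $w$ in a minimal system of relations, minus the number of variables of weight $w$.
This number does not depend on the presentation. Indeed, up to a homogeneous change of variables, every
presentation arises from a minimal one by adjoining variables together with the relations that set them
equal to zero. The presentation above shows that $\delta_w\leq-1$ for $w=2,4,6$, and that
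$\delta_w\leq0$ for all other $w$.

Now let $\mathcal{P}=\ZZ[\Gamma_w\,;\,w\in\mathcal{W}]$, let $I$ be the kernel of the map
$\mathcal{P}\rightarrow R$, $\Gamma_w\mapsto\gamma_w$, and let $J_w$ be the component of weight $w$ of
$I/\mathcal{P}_+I$, where $\mathcal{P}_+$ is the ideal generated by the $\Gamma_w$. As $R$ is
torsion-free, $I/pI$ is the kernel of $\mathcal{P}/p\mathcal{P}\rightarrow R/pR$. Hence
$\dim J_w/pJ_w\leq1$ if $w\in\mathcal{W}$ and $w\geq8$, and $J_w/pJ_w=0$ otherwise. This holds for
every $p$, so the finitely generated group $J_w$ is cyclic in the first case and zero in the second. In
the first case, property 2 shows that taking the coefficient of $\Gamma_w$ maps $J_w$ onto $N_w\ZZ$.
This map must be an isomorphism, so $J_w$ is generated by the class of $N_w\Gamma_w-P_w$. By induction
on the weight, these polynomials generate $I$.\CVD

\noindent\emph{Proof of Corollary \ref{index}.} For $n\geq6$, let $R^{(n)}$ be the quotient of
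$\ZZ[\Gamma_w\,;\,w\in\mathcal{W},\,w\leq n]$ by the relations $N_w\Gamma_w=P_w$ of weights $\leq n$.
Fix a prime $p$, and let $h_n$ be the Hilbert series of $R^{(n)}/pR^{(n)}$. Adjoining a variable and a
relation of the same weight cannot decrease any coefficient of a Hilbert series. Since $h_6=h$, and
$h_n$ tends to $h$ by Theorem \ref{main}, we have $h_n=h$ for all $n$. This is true for every $p$, and
$R^{(n)}\otimes\QQ=\QQ[E_2,E_4,E_6]$. Hence $R^{(n)}$ is torsion-free and embeds in $R$.

For $v\in\mathcal{W}$ with $v\geq8$, filter $R^{(v)}=R^{(v-1)}[\Gamma_v]/(N_v\Gamma_v-P_v)$ by the
degree in $\Gamma_v$. The first step is $R^{(v-1)}$, and the following quotients are
$(R^{(v-1)}/N_vR^{(v-1)})\Gamma_v^j$ for $j\geq1$. In weight $w$, the index of $R^{(v-1)}$ in $R^{(v)}$
is thus $N_v^{\,d(w-v)+d(w-2v)+\cdots}$. It remains to take the product over $v$.\CVD

\noindent\emph{Proof of Corollary \ref{sqrt}.} An integral modular form $f$ of weight $w$ lies in
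$\ZZ[E_4,E_6,\Delta]$, so that $\deg f\leq w$. For $p\leq3$ we use here the classical congruences
$E_4\equiv E_6\equiv1$ and $\Delta\equiv\sum n^2\sigma_1(n)q^n$ modulo $6$. Expand $f$ in the basis of
Proposition \ref{basis} and discard the terms divisible by $p$. In the remaining terms
$(p+1)\nu\leq w$. If $p^l\leq\nu<p^{l+1}$, then by (\ref{wk}),
$$\wt\eta^{(\nu)}\leq(p-1)\sum_{k\leq l}w_k<w_{l+1}+w_{l+2}\leq(p+3)p^{(l+1)/2}\leq(p+3)\sqrt{w}.$$
Moreover $\wt e<2p$, by (\ref{countE}) when $p\geq5$. Removing the common power of $H$ from the
remaining terms leaves a form of the required weight which is congruent to $f$. We clear its
denominators by multiplying by an integer congruent to $1$ modulo $p$.\CVD

\noindent\emph{Remark.} The group $D_8$ has the basis
$\gamma_2^4,\ \gamma_2^2\gamma_4,\ \gamma_2\gamma_6,\ \gamma_4^2-\gamma_2\gamma_6$, with leading terms
$1,\ q,\ q^2,\ 28q^3$. Since it has index $14$, we obtain a basis of $R_8$ by replacing the last form by
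$$g=\frac{\gamma_4^2-\gamma_2\gamma_6}{14}=2q^3+21q^4+108q^5+384q^6+\cdots.$$
The coefficient of $E_2^4$ in an element of $D_8$ lies in $\frac{1}{82944}\ZZ$, while in $g$ it is
$-\frac{1}{165888}$. Every set of forms generating $R$ must therefore contain a form of weight $8$ and
depth $4$. The only normalised extremal form of this weight and depth is $g/2$, which is not integral.
Hence the integral normalised extremal forms do not generate $R$.

\end{document}
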